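\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\Res}{\mathcal O}
\newcommand{\tp}{\mathbin{\|\!{>}}}
\newcommand{\may}{\sqsubseteq_{\mathrm{may}}}
\newcommand{\must}{\sqsubseteq_{\mathrm{must}}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\Ar}[1]{\xRightarrow{#1}}
\newcommand{\out}[2]{#1\mathbin{\triangleright}#2}
\newcommand{\nil}{\mathbf 0}
\newcommand{\ch}[1]{\mathsf{#1}}
\newcommand{\lo}{\mathrm{lo}}
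\newcommand{\fail}{\mathrm{fail}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\live}{\mathrm{live}}

\begin{document}

\title[Characterising Testing Preorders for Wireless Networks]
{Characterising Testing Preorders for\\ Probabilistic Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the testing preorders of Cerone and Hennessy's calculus of
probabilistic wireless networks. The proof methods known so far are sound for
finitary networks, but not complete.

We introduce weak actions in which a broadcast is matched by a multicast
chosen adaptively. The resulting deadlock simulations coincide with
must-testing for all networks, including infinite-state and divergent ones.
The resulting simulations are always sound for may-testing, and are complete
for a class containing all finitary networks in which the success clause does
not occur. This corrects a published counterexample, which appeared to exclude
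such a result.

We also show that the restrictions in the may case cannot be dropped. On
infinite-state networks may-testing is $\Pi^1_1$-hard, and so escapes every
simulation with countably many premises and analytic rules. Approximate
simulations give a characterisation once outcomes are compared by their
suprema.
\end{abstract}

\maketitle

\section{Introduction}

Wireless protocols commonly rely on randomisation, and their stations
communicate by broadcasts which reach only the nodes within range. To verify
such a protocol one would like to compare it with a simpler network, possibly
of a different topology, and show that no user can tell the two apart.

Cerone and Hennessy \cite{CH13} set up a calculus for this purpose. A test is a
network which places code at the interface of the network under examination,
and the may-testing and must-testing preorders compare the resulting sets of
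success probabilities. Their main results are that, for finitary networks,
simulations are sound for may-testing and deadlock simulations are sound for
must-testing. They also present an example intended to show that these methods
are incomplete, and deduce from it that no relation which matches internal
actions in the manner of a simulation can characterise may-testing. A complete
theory was later obtained, by means of traces, for a class of systems without
probabilistic choice \cite{CH14}.

In this paper we give complete proof methods for the probabilistic calculus.
Our starting point is that the two networks in the example of \cite{CH13} are
in fact distinguished by a test. The methods of that paper are indeed
incomplete, but for a reason that can be repaired. They match a broadcast by a
sequence of smaller broadcasts whose targets are fixed in advance, whereas a
test cannot prevent a network from choosing these targets according to its own
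coin tosses. We therefore let the simulating network carry an
\emph{obligation}, the set of nodes it has still to reach, and discharge it as
it pleases.

Call a network \emph{proper} if the success clause $\omega$ does not occur in
it, as is usual for systems under test. Under the syntactic conventions of
Section~\ref{sec:calc}, our results are the following.
\begin{enumerate}[label=(\roman*)]
\item Deadlock simulations characterise must-testing for \emph{all} networks.
No finiteness, convergence or properness is assumed. They also measure exactly
by how much a must-testing inequality fails (Theorem~\ref{thm:must}).
\item Simulations are sound for may-testing for all networks. They are complete
for proper networks whenever the simulating network is \emph{tame}
(Theorem~\ref{thm:may}). Finitary networks are tame, and so are infinite-state
networks which diverge with probability zero.
\item Neither hypothesis in (ii) can be removed, even by changing the notion of
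simulation (Proposition~\ref{prop:improper} and Corollary~\ref{cor:nosim}). In
particular, may-testing between proper networks is $\Pi^1_1$-hard.
\item If only the suprema of the outcomes are compared, then approximate
simulations characterise may-testing for all proper networks
(Theorem~\ref{thm:sup}).
\end{enumerate}

The difficulty specific to wireless networks is that a test cannot block an
output, and none of its nodes sees the whole of a broadcast. We use a
coordinator which announces the next expected action to monitors placed at the
interface. Any departure from this action is then visible to some single
monitor. A minimax argument turns these tests into matching transitions.

Section~\ref{sec:back} collects the probabilistic tools we use, and
Section~\ref{sec:calc} recalls the calculus. In Section~\ref{sec:ext} we define
the new weak actions.

In Section~\ref{sec:main} we state the two characterisations and compare them
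with the results of \cite{CH13}. The propositions from which they follow are
proved in Section~\ref{sec:tech}.

Section~\ref{sec:limits} treats may-testing beyond tame proper networks.
Related work is reviewed in Section~\ref{sec:concl}.

\section{Background}\label{sec:back}

A \emph{weighting} on a set is a non-negative function $\Theta$ of finite mass
$|\Theta|=\sum_s\Theta(s)$. It is a distribution if $|\Theta|=1$, and
$\overline s$ is the point distribution at $s$. Real functions are extended
linearly to weightings, by $f(\Theta)=\sum_s\Theta(s)f(s)$.

In a \emph{decision process} each state has a finite set of \emph{moves}, each
of which is a finitely supported distribution of states. A state without moves
is \emph{stuck}. A \emph{scheduler} decides at random, depending on the
history, whether to stop or which move to take. Started from $\Theta$, it
determines a measure of mass $|\Theta|$ on finite and infinite runs. Recording
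the mass which moves and the mass which stops at each time gives the
hyper-derivations of \cite{DGHM09,CH13}. We allow schedulers to keep private
random data, since conditioning on the history yields an ordinary scheduler
with the same measure on runs.

Suppose that some states are \emph{successful}, and let $\omega$ be their
indicator function. A scheduler is \emph{maximal} if it stops exactly at the
states which are successful or stuck. Its \emph{outcome} is its probability of
reaching success, and $\Res(s)$ is the set of outcomes of maximal schedulers
from $s$. We put
\[
 \lo(s)=\inf\Res(s),\qquad \fail(s)=1-\sup\Res(s).
\]
Let $\lo_k(s)$ be the least probability, over maximal schedulers, of succeeding
within $k$ steps, and $\fail_k(s)$ the least probability of not doing so.
Exchanging two infima gives $\fail=\inf_k\fail_k$.

\begin{lem}\label{lem:lo}
We have $\lo=\sup_k\lo_k$ and $\lo(s)\in\Res(s)$. If $s$ is neither successful
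nor stuck, then $\lo(s)$ is the minimum of $\lo(a)$ over the moves $a$ of $s$.
\end{lem}
\begin{proof}
At such states $\lo_{k+1}(s)=\min_a\lo_k(a)$. By finite branching the
increasing limit $f$ of the $\lo_k$ satisfies $f(s)=\min_af(a)$. Every outcome
is at least $f(s)$. A scheduler which always picks a minimising move makes $f$
a martingale. As $f\ge\omega$, its outcome is at most $f(s)$.
\end{proof}

\begin{thm}[Minimax \cite{Fan53}]\label{thm:minimax}
Let $X$ be a non-empty compact convex subset of a Hausdorff topological vector
space and $Y$ a non-empty convex set. If $\Phi:X\times Y\to\mathbb R$ is affine
in each argument and lower semicontinuous in the first, then
$\min_X\sup_Y\Phi=\sup_Y\min_X\Phi$.
\end{thm}

\section{The Calculus}\label{sec:calc}

The definitions in this section are those of \cite{CH13}. States and processes
are given by
\[
 s::=\nil\mid\omega\mid c!\langle e\rangle.p\mid c?(x).p\mid\tau.p\mid s+s
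 \mid\textbf{if }b\textbf{ then }s\textbf{ else }s\mid A(\tilde e),
 \qquad p::=s\mid p\oplus_qp .
\]
A process denotes a distribution of states, the left argument of $\oplus_q$
having probability $q$. States have the usual transitions, labelled $c!v$,
$c?v$ or $\tau$ and leading to distributions; $\omega$ has none. We omit
trailing $\nil$s, and write $c!$ and $c?$ when the value is irrelevant. Terms
are taken up to structural congruence, which resolves conditionals and unfolds
definitions $A(\tilde x)\Leftarrow s$.

We fix the following conventions. Recursion is guarded, and countable families
of definitions are allowed. Values can be compared for equality. There are
infinitely many node names and channels, and each network, together with the
definitions it calls, mentions finitely many.

A \emph{network} consists of a finite irreflexive digraph and an assignment
$n_1[s_1]\mid\dots\mid n_k[s_k]$ of closed states to some of its vertices, the
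\emph{occupied} nodes. The other vertices form the \emph{interface}. All
networks are well-formed: no edge joins two interface nodes, and no interface
node is isolated. An interface node is an \emph{input node} if an edge leaves
it, and an \emph{output node} if an edge enters it.

A \emph{reduction} is a $\tau$-transition or a broadcast of one occupied node.
When $m$ broadcasts $v$ on $c$, each occupied node $n$ with $m\to n$ takes one
of its $c?v$-transitions, if it has any. All other nodes are unchanged, and the
random choices of different nodes are independent. A network is
\emph{successful} if some node runs a state $\omega+s$. By guardedness,
networks and reductions form a decision process.

The composition $\cM\tp\cT$ is defined when no occupied node of $\cM$ is a
vertex of $\cT$; it is the union of the graphs and of the code. On weightings
it denotes the product. We only compare networks $\cM,\cN$ with the same set
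$I$ of input nodes and the same set $O$ of output nodes. A \emph{test} is any
network $\cT$ for which $\cM\tp\cT$ and $\cN\tp\cT$ are both defined.

\begin{defi}[Testing preorders]
We write $\cM\may\cN$ if for every test $\cT$ and $p\in\Res(\cM\tp\cT)$ there
is $q\in\Res(\cN\tp\cT)$ with $p\le q$. We write $\cN\must\cM$ if for every
test $\cT$ and $p\in\Res(\cM\tp\cT)$ there is $q\in\Res(\cN\tp\cT)$ with
$q\le p$.
\end{defi}

By Lemma~\ref{lem:lo}, $\cN\must\cM$ means that
$\lo(\cN\tp\cT)\le\lo(\cM\tp\cT)$ for all $\cT$. Similarly $\cM\may\cN$ implies
$\fail(\cN\tp\cT)\le\fail(\cM\tp\cT)$ for all $\cT$, but it says more, because
a supremum of outcomes need not be attained.

\section{Extensional Semantics}\label{sec:ext}

\subsection{Extensional Actions}

Following \cite{CH13}, an unsuccessful network $\cL$ has transitions
$\cL\ar\lambda\Delta$ of three kinds. A reduction heard by no interface node
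has label $\tau$. A broadcast of $v$ on $c$ whose range meets the interface in
$\eta\ne\emptyset$ has label $\out{c!v}\eta$. The effect on $\cL$ of a
broadcast of $v$ on $c$ by $i\in I$ has label $i.c?v$; such a transition always
exists. Successful networks have no extensional transitions. A network is
\emph{deadlocked} if it is unsuccessful and stuck. Reachability between
networks always refers to extensional transitions.

A \emph{reaction} of a test $\cT$ to $\out{c!v}\eta$ is a distribution of tests
obtained by letting each node of $\eta$ occupied by $\cT$ take one of its
$c?v$-transitions, if it has any. A reaction to $i.c?v$ is a reduction of $\cT$
in which $i$ broadcasts $v$ on $c$.

\begin{lem}[Decomposition]\label{lem:dec}
For unsuccessful $\cL$, the reductions of $\cL\tp\cT$ are exactly:
\begin{enumerate}[label=(\roman*)]
\item \emph{silent} ones, to $\Delta\tp\cT$, where $\cL\ar\tau\Delta$;
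\item \emph{private} ones, to $\cL\tp\Xi$, where $\Xi$ is a reduction of $\cT$
other than a broadcast from $I$;
\item \emph{joint} ones, to $\Delta\tp\Xi$, where $\cL\ar\lambda\Delta$,
$\lambda\neq\tau$, and $\Xi$ is a reaction of $\cT$ to $\lambda$.
\end{enumerate}
The private reductions exist for successful $\cL$ as well.
\end{lem}
\begin{proof}
An edge touching an occupied node of $\cL$ comes from the graph of $\cL$, by
the definition of $\tp$. Every other edge comes from the graph of $\cT$, by
well-formedness. Now distinguish whether the acting node belongs to $\cL$ or to
$\cT$, and whether it broadcasts across the interface.
\end{proof}

\subsection{Responses}

We read a label $r$ as an \emph{obligation}, with $\tau$ meaning that nothing
is owed. The obligation $r/\mu$ left after an action $\mu$ is defined only in
the following cases:
\[
 r/\tau=r,\qquad r/r=\tau,\qquad
 (\out{c!v}\eta)/(\out{c!v}{\eta'})=\out{c!v}{(\eta\setminus\eta')}
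 \quad\text{if }\eta'\subsetneq\eta .
\]

\begin{defi}[Responses]
Consider the decision process on pairs $(\cL,r)$ with a move to
$(\Delta,r/\mu)$ whenever $\cL\ar\mu\Delta$ and $r/\mu$ is defined. A
\emph{response} of a weighting $\Theta$ to $\lambda$ is a scheduler of this
process, started from $(\Theta,\lambda)$. A run which stops at $(\cL,r)$ is
\emph{completed} if $r=\tau$, and \emph{abandoned} otherwise. We write
\[
 \Theta\Ar\lambda_g\Theta'
\]
if, for some response, the abandoned runs have measure $g$ and, for each $\cL$,
the runs completed at $\cL$ have measure $\Theta'(\cL)$. We omit $g$ when it is
$0$.
\end{defi}

Thus $\Ar\tau$ is the hyper-derivation relation. The weak outputs of
\cite{CH13} are the responses in which the successive target sets form an
ordered partition of $\eta$ common to all runs.

We shall need the least probability with which internal activity ends, and the
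least probability with which it ends outside a deadlock:
\[
 \conv(\cL)=\inf_{\overline\cL\Ar\tau\Theta'}|\Theta'|,\qquad
 \live(\cL)=\inf_{\overline\cL\Ar\tau\Theta'}\;
 \sum_{\cL'\text{ not deadlocked}}\Theta'(\cL').
\]

\begin{lem}[Replay]\label{lem:replay}
Let $\Xi$ be a reaction of $\cT$ to $\lambda\ne\tau$, and fix a response of
$\Theta$ to $\lambda$. There are a scheduler of $\Theta\tp\cT$ whose network
component follows the response, and a random test $\cT'$ with law $\Xi$,
independent of the run of the response, such that:
\begin{enumerate}[label=(\roman*)]
\item at all times each node of the test runs its code in $\cT$ or its code in
$\cT'$;
\item at the end of a completed run the test is $\cT'$.
\end{enumerate}
\end{lem}
\begin{proof}
Perform the $\tau$-moves of the response as silent reductions. If $\lambda$ is
an input, pair the one input move of a run with $\Xi$. If
$\lambda=\out{c!v}\eta$, then $\Xi$ selects a transition, possibly trivial, for
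each node of $\eta$ occupied by $\cT$. Pair a move $\out{c!v}{\eta'}$ with the
transitions selected for the nodes of $\eta'$. The sets $\eta'$ along a run are
disjoint, so these nodes still run their original code. In a completed run the
sets cover $\eta$. In either case, sample the results of the test's transitions
in advance, independently of the response, and let $\cT'$ be the test they
form.
\end{proof}

\section{A Complete Proof Method for the Testing Preorders}\label{sec:main}

\subsection{The May Case}

As in \cite{JY02,DGHM08}, our simulations relate states to distributions.

\begin{defi}[Simulations]\label{def:sim}
A relation $\cR$ from networks to distributions of networks is a
\emph{simulation} if $\cM\mathrel\cR\Theta$ implies:
\begin{enumerate}[label=(S\arabic*)]
\item if $\cM$ is successful, then $\Theta\Ar\tau\Theta'$ for some $\Theta'$
with $\omega(\Theta')=1$;
\item if $\cM\ar\lambda\Delta$, then
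$\Theta\Ar\lambda\sum_{\cM'}\Delta(\cM')\,\Theta_{\cM'}$, where
$\cM'\mathrel\cR\Theta_{\cM'}$ for each $\cM'$ in the support of $\Delta$.
\end{enumerate}
We write $\cM\lhd\cN$ if some simulation relates $\cM$ to $\overline\cN$.
\end{defi}

\begin{defi}[Tame networks]\label{def:tame}
A network $\cN$ is \emph{tame} if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item every network reachable from $\cN$ reaches only finitely many networks by
$\tau$-transitions;
\item every network $\cL$ reachable from $\cN$ has $\conv(\cL)=1$.
\end{enumerate}
\end{defi}

The finitary networks of \cite{CH13} have finitely many reachable states, so
they satisfy (a).

\begin{thm}[Characterisation of may-testing]\label{thm:may}
For all networks, $\cM\lhd\cN$ implies $\cM\may\cN$. If $\cM$ and $\cN$ are
proper and $\cN$ is tame, then $\cM\lhd\cN$ if and only if $\cM\may\cN$.
\end{thm}
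\begin{proof}
Soundness is Proposition~\ref{prop:maysound}, and completeness follows from
Proposition~\ref{prop:complete}(ii).
\end{proof}

Theorem~8.3 of \cite{CH13} asserts that may-testing is characterised by no
\emph{$\tau$-simulation}, that is, by no relation which matches
$\tau$-transitions by hyper-derivations with related results. By
Theorem~\ref{thm:may} this assertion fails on the class of finitary proper
networks. Yet its proof uses only two networks of that class, so let us locate
the error.

\begin{exa}[The counterexample revisited]\label{ex:wrong}
Example~8.1 of \cite{CH13} claims that $\cM\may\cN$, where
\begin{align*}
 \cM&=m[\tau.(c!\langle v\rangle\oplus_{0.9}\nil)],
   &&m\to o_1,\ m\to o_2,\\
 \cN&=m[c!\langle v\rangle]\mid n[c?(x).(c!\langle x\rangle\oplus_{0.9}\nil)],
   &&m\to o_1,\ m\to n,\ n\to o_2 .
\end{align*}
Consider the following test, whose only edge is $o_1\to o_2$:
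\[
 \cT=o_1[\,d!.(\omega\oplus_{1/2}\nil)+c?.\nil\,]\mid
     o_2[\,d?.\nil+c?.\omega\,].
\]
In $\cM\tp\cT$ let $m$ toss its coin first. If $m$ can then broadcast, let it do
so; otherwise let $o_1$ broadcast. The outcome is $0.9+0.1\cdot0.5=0.95$. The
experiment $\cN\tp\cT$ has just two initial reductions. The broadcast of $m$
disables $o_1$ and gives outcome $0.9$. The broadcast of $o_1$ disables $o_2$
and gives outcome $0.5$. Hence $\cM\not\may\cN$.
\end{exa}

The relations of \cite{CH13} are nevertheless incomplete, and the next example
shows why responses are needed.

\begin{exa}[Adaptive multicast]
Let $\cM=m[c!\langle v\rangle]$, with $m\to o_1$ and $m\to o_2$. Let
\[
 \cN=k[\tau.(d_1!\oplus_{1/2}d_2!)]\mid
 \prod_{j=1,2}n_j[\,d_j?.c!\langle v\rangle+c?.c!\langle v\rangle\,],
\]
with $k\to n_j$, $n_j\to o_j$ and $n_1\leftrightarrow n_2$. This network
delivers $v$ once to each of $o_1$ and $o_2$, in a random order, and then
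terminates. That is a response to $\out{c!v}{\{o_1,o_2\}}$, so $\cM\lhd\cN$ and
$\cM\may\cN$. Theorem~\ref{thm:must} below gives $\cN\must\cM$ in the same way.
But the runs of $\cN$ have no common first output. So $\cN$ has no weak output
in the sense of \cite{CH13}, and neither relation of that paper proves these
inequalities.
\end{exa}

\subsection{The Must Case}

To cover networks which can succeed by themselves, we use weightings and attach
a real number, the \emph{slack}, to each pair. A triple $(\cM,\Theta,b)$ is
meant to certify that $\lo(\Theta\tp\cT)\le\lo(\cM\tp\cT)+b$ for all $\cT$.

\begin{defi}[Deadlock simulations]\label{def:ds}
A set $\cR$ of triples, each made of a network, a weighting and a real number,
is a \emph{deadlock simulation} if $(\cM,\Theta,b)\in\cR$ implies:
\begin{enumerate}[label=(D\arabic*)]
\item $|\Theta|\le1+b$ and $\omega(\Theta)\le\omega(\cM)+b$;
\item $\conv(\Theta)\le\conv(\cM)+b$;
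\item if $\cM$ is deadlocked, then $\live(\Theta)\le b$;
\item if $\cM\ar\lambda\Delta$, then there are $g\ge0$ and triples
$(\cM',\Theta_{\cM'},b_{\cM'})\in\cR$, one for each $\cM'$ in the support of
$\Delta$, such that
\[
 \Theta\Ar\lambda_g\sum_{\cM'}\Delta(\cM')\,\Theta_{\cM'}
 \qquad\text{and}\qquad g+\sum_{\cM'}\Delta(\cM')\,b_{\cM'}\le b .
\]
\end{enumerate}
We write $\cM\lhd^b_{\mathrm{ds}}\cN$ if $(\cM,\overline\cN,b)$ belongs to some
deadlock simulation.
\end{defi}

For proper networks (D1) forces $b\ge0$. Starting from $b=0$, all the slacks and
abandoned masses in (D4) then vanish, and all weightings have mass at most $1$.
What remains is an ordinary relation from networks to sub-distributions, which
matches divergence, deadlock and single transitions.

\begin{thm}[Characterisation of must-testing]\label{thm:must}
For all networks $\cM,\cN$ and all real $b$,
\[
 \cM\lhd^b_{\mathrm{ds}}\cN\quad\text{if and only if}\quad
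 \lo(\cN\tp\cT)\le\lo(\cM\tp\cT)+b\ \text{ for every test }\cT .
\]
In particular, $\cN\must\cM$ if and only if $\cM\lhd^0_{\mathrm{ds}}\cN$.
\end{thm}
\begin{proof}
See Propositions~\ref{prop:mustsound} and~\ref{prop:complete}(i).
\end{proof}

\begin{exa}[Successful networks]
The condition on $\omega$ in (D1) has no counterpart in \cite{CH13}, and it
cannot be omitted. Without it $m[\omega]$ would simulate $m[\tau.\omega]$. But
a test which loops on $\tau$ gives the outcome $0$ with $m[\tau.\omega]$, and
only the outcome $1$ with $m[\omega]$.
\end{exa}

\section{Technical Development}\label{sec:tech}

We prove soundness first. We then construct the tests needed for completeness,
and finally extract responses from them. Transitions change neither the graph
nor the set of occupied nodes, so all the compositions below are defined.

\subsection{Soundness}

\begin{prop}\label{prop:maysound}
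If $\cM\lhd\cN$, then $\cM\may\cN$.
\end{prop}
\begin{proof}
Let $\cR$ be a simulation with $\cM\mathrel\cR\overline\cN$, and let $\sigma$
be a maximal scheduler of $\cM\tp\cT$ with outcome $p$. We schedule $\cN\tp\cT$
in rounds, for the moment without stopping at success. As private data we keep
an auxiliary run of $\cM\tp\cT$, which makes one step per round, and a
distribution $\Theta_n$ determined by its history. After $n$ rounds the
following will hold.
\begin{itemize}
\item The auxiliary history, which ends in $\cM_n\tp\cT_n$, has the law given
by $\sigma$, and $\cM_n\mathrel\cR\Theta_n$.
\item The real experiment is $\cN_n\tp\cT_n$, where $\cN_n$ has law $\Theta_n$
given the auxiliary history.
\end{itemize}
Initially $\Theta_0=\overline\cN$. To play a round, draw the next decision of
$\sigma$ with fresh randomness. If $\sigma$ stops, we stop too, after playing
the response of (S1) in case $\cM_n$ is successful. If $\sigma$ chooses a
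private reduction, we perform it, copy its result into the auxiliary run, and
keep $\Theta_n$.

Otherwise the reduction leads to $\Delta\tp\Xi$, where $\cM_n\ar\lambda\Delta$,
and $\Xi=\overline{\cT_n}$ if $\lambda=\tau$. By (S2) there is a response with
result $\Theta'=\sum\Delta(\cM')\Theta_{\cM'}$. It is completed almost surely,
since $|\Theta'|=1$. Play it, using Lemma~\ref{lem:replay} if $\lambda\ne\tau$,
and let $\cN'\tp\cT'$ be the experiment reached. Now draw $\cM'$ with
probability $\Delta(\cM')\Theta_{\cM'}(\cN')/\Theta'(\cN')$. Given the
auxiliary history and the decision, $(\cM',\cN',\cT')$ has law
\[
 \Delta(\cM')\,\Theta_{\cM'}(\cN')\,\Xi(\cT').
\]
So extending the auxiliary run by $\cM'\tp\cT'$ and putting
$\Theta_{n+1}=\Theta_{\cM'}$ preserves both properties.

Almost surely, if the auxiliary run succeeds then the real run visits a
successful state. Cut the real run at its first success, and prolong it
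arbitrarily if it stopped too early. This gives a maximal scheduler with
outcome at least $p$.
\end{proof}

\begin{prop}\label{prop:mustsound}
If $\cR$ is a deadlock simulation and $(\cM,\Theta,b)\in\cR$, then
$\lo(\Theta\tp\cT)\le\lo(\cM\tp\cT)+b$ for every test $\cT$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:lo} and monotone convergence it suffices to prove
\begin{equation}\label{eq:ind}
 \lo_k(\Theta\tp\cT)\le\lo(\cM\tp\cT)+b
\end{equation}
for all triples and tests, by induction on $k$. If $\cT$ is successful or
$k=0$, this is (D1). Assume \eqref{eq:ind} for $k$, and fix an unsuccessful
$\cT$. For $\cM$ occurring as a first component in $\cR$ put
\[
 u(\cM)=\sup\{\lo_{k+1}(\Theta\tp\cT)-b:(\cM,\Theta,b)\in\cR\}.
\]
We must show that $u(\cM)\le\lo(\cM\tp\cT)$. We use three facts.

\smallskip
(1) \emph{We have $u(\cM)\le\conv(\cM)$, and $u(\cM)\le u(\Delta)$ whenever
$\cM\ar\tau\Delta$.} An infinite run of silent reductions from unsuccessful
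networks never succeeds. So if $\Theta\Ar\tau\Theta'$, then playing this
response first shows that
\begin{equation}\label{eq:tau}
 \lo_{k+1}(\Theta\tp\cT)\le\lo_{k+1}(\Theta'\tp\cT)\le|\Theta'| .
\end{equation}
The two claims follow from (D2) and (D4) respectively.

\smallskip
(2) \emph{If $\cM\tp\cT$ is successful or stuck, then
$u(\cM)\le\lo(\cM\tp\cT)$.} If it is successful, use $u\le1$. Otherwise $\cM$
is deadlocked and $\cT$ is stuck, by Lemma~\ref{lem:dec}. Then
$\lo_{k+1}(\cL\tp\cT)=0$ for every deadlocked $\cL$. So \eqref{eq:tau} and (D3)
give $\lo_{k+1}(\Theta\tp\cT)\le\live(\Theta)\le b$.

\smallskip
(3) \emph{If $\cM\tp\cT$ is unsuccessful and has a private or joint reduction
$\Lambda$, then $u(\cM)\le\lo(\Lambda)$.} Let $(\cM,\Theta,b)\in\cR$. For a
private reduction $\Lambda=\cM\tp\Xi$ we have
$\lo_{k+1}(\Theta\tp\cT)\le\lo_k(\Theta\tp\Xi)\le\lo(\Lambda)+b$.

For a joint reduction $\Lambda=\Delta\tp\Xi$, take the response
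$\Theta\Ar\lambda_g\Theta'$ given by (D4). Replay it, and continue completed
runs optimally for $\lo_k$. We bound the measure of the runs which succeed
within $k+1$ steps, conditionally on the test $\cT'$ of
Lemma~\ref{lem:replay}. If $\cT'$ is successful, we use the bound
$|\Theta|\le1+b=\lo(\Delta\tp\cT')+b$. If it is not, then by part (i) of that
lemma the test is unsuccessful throughout the response. Hence infinite runs of
the response do not succeed. Completed runs have made at least one step. So the
measure is at most
\[
 g+\lo_k(\Theta'\tp\cT')
 \le g+\sum_{\cM'}\Delta(\cM')\bigl(\lo(\cM'\tp\cT')+b_{\cM'}\bigr)
 \le\lo(\Delta\tp\cT')+b .
\]
Averaging over $\cT'$ proves (3).

\smallskip
Now run $\cM\tp\cT$, choosing in each state a fixed reduction which minimises
$\lo$. Let $\rho\le\infty$ be the first time at which the state is successful
or stuck, or its chosen reduction is not silent. Let $X_n$ be the network at
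time $\min(n,\rho)$. By Lemma~\ref{lem:lo}, $\lo(X_n\tp\cT)$ is a martingale.
If $\rho\le n$, then $u(X_n)\le\lo(X_n\tp\cT)$ by (2) and (3). If $\rho>n$,
then the rest of the run up to time $\rho$ is a response to $\tau$, so
$u(X_n)\le\conv(X_n)\le\Pr(\rho<\infty\mid X_0,\dots,X_n)$. By (1), therefore,
\[
 u(\cM)\le\mathbb E\,u(X_n)\le\lo(\cM\tp\cT)+\Pr(n<\rho<\infty).
\]
The last term tends to $0$.
\end{proof}

\subsection{Characteristic Tests}

We treat the two preorders together, as two \emph{modes}. In the may mode the
networks under test are proper. The \emph{cost} of a maximal scheduler is its
probability of success in the must mode, and its probability of failure in the
may mode. The infimum of the costs is thus $\lo$ or $\fail$ respectively. The
\emph{loss} $\ell$ of a response $\Theta\Ar\lambda_g\Theta'$ is $g$ in the must
mode, and $|\Theta|-|\Theta'|$ in the may mode.

\begin{defi}[Probes]
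\emph{Probes} are functions from networks to $[0,1]$, defined inductively. The
basic probes are $1$, $\omega$, $\conv$ and $\live$ in the must mode, and $0$
and $1$ in the may mode. If $F_1,\dots,F_k$ are \emph{mixtures}, that is finite
convex combinations of probes, and $k\ge1$, then
\[
 [\lambda](F_1,\dots,F_k)(\cL)=\inf\bigl(\ell+(\min\nolimits_jF_j)(\Theta')\bigr)
\]
is a probe. Here the infimum ranges over the responses of $\overline\cL$ to
$\lambda$, with loss $\ell$ and result $\Theta'$.
\end{defi}

\begin{prop}[Definability]\label{prop:def}
Let $\cM,\cN$ be networks and $f$ a probe. There is a test $\cT_f$ such that,
for every $\cL$ reachable from $\cM$ or $\cN$, the infimum of the costs of
$\cL\tp\cT_f$ is $f(\cL)$.
\end{prop}
\begin{proof}
Let $C$ be the finite set of channels occurring in $\cM$, $\cN$ or $f$. The
test occupies every $j\in I\cup O$ with a \emph{monitor}, and a fresh node $z$
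with a \emph{coordinator}. Its edges are $z\leftrightarrow j$ for
$j\in I\cup O$, so monitors do not hear one another. We use distinct control
channels outside $C$, namely $\ch{close}$, $\ch{poll}_j$, $\ch{open}_{c,\eta}$
and $\ch{open}_{j,c}$, for $j\in I\cup O$, $c\in C$ and
$\emptyset\ne\eta\subseteq O$.

Let $B=\omega$ in the must mode and $B=\nil$ in the may mode. Monitor $j$
starts in the quiet state $Q_j$, where $c$ and $d$ range over $C$ and
\begin{align*}
 Q_j&\Leftarrow\sum_dd?.B
   +\sum_{c,\ \eta\ni j}\ch{open}_{c,\eta}?(y).E_{j,c}(y)
   +\sum_c\ch{open}_{j,c}?(y).S_{j,c}(y)+\ch{poll}_j?.\ch{poll}_j!,\\
 E_{j,c}(y)&\Leftarrow c?(x).(\textbf{if }x=y\textbf{ then }Q_j\textbf{ else }B)
   +\sum_{d\ne c}d?.B+\ch{close}?.B,\\
 S_{j,c}(y)&\Leftarrow c!\langle y\rangle.Q_j+\sum_dd?.B+\ch{close}?.B .
\end{align*}
The coordinator runs $Z_f$. For the basic probes of the must mode,
\[
 Z_1=\omega,\qquad Z_\omega\Leftarrow\tau.Z_\omega,\qquad
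 Z_\conv=\tau.\omega,\qquad Z_\live=\nil .
\]
In the may mode $Z_1=\nil$, while $Z_0$ performs $\ch{poll}_j!.\ch{poll}_j?$
for each $j$ in turn and then becomes $\omega$. For a mixture $F$, let $Z_F$ be
the corresponding probabilistic choice. Finally,
\[
 Z_{[\lambda](F_1,\dots,F_k)}=\alpha_\lambda.\sum_{j=1}^k\ch{close}!.Z_{F_j},
\]
where $\alpha_\tau=\tau$,
$\alpha_{\out{c!v}\eta}=\ch{open}_{c,\eta}!\langle v\rangle$ and
$\alpha_{i.c?v}=\ch{open}_{i,c}!\langle v\rangle$.

Call an experiment \emph{spoiled} if a monitor has moved to $B$ before any
polling has begun. A spoiled experiment has cost $1$ under every scheduler. In
the must mode it is successful. In the may mode the monitor will not answer its
poll, so $\omega$ is never reached.

We argue by induction on $f$, keeping $C$ fixed. The probe $1$ is immediate.
For $0$, the polling can be completed at once, as $\cL$ ignores the control
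channels. For $\omega$, the coordinator can run for ever unless $\cL$ is
already successful. For $\conv$ and $\live$, note that every output of the
network spoils the experiment. So with $Z_\conv$ success is avoided exactly by
the infinite silent runs. With $Z_\live$ it is avoided exactly by these and by
the silent runs which end in a deadlock.

Let $f=[\lambda](F_1,\dots,F_k)$. We let the monitors represent an obligation
$r$ as follows. For $r=\out{c!v}\eta$, each $j\in\eta$ runs $E_{j,c}(v)$. For
$r=i.c?v$, node $i$ runs $S_{i,c}(v)$. All other monitors, and for $r=\tau$ all
monitors, are quiet. Before $\alpha_\lambda$ is performed, the other reductions
are silent or spoil the experiment. Just after it the monitors represent
$\lambda$. Suppose that they represent $r$, that the network $\cL'$ is
unsuccessful, and that the coordinator is waiting to close. By
Lemma~\ref{lem:dec} the reductions are exactly these.
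\begin{itemize}
\item A transition $\cL'\ar\mu\Delta$ with $r/\mu$ defined. Afterwards the
monitors represent $r/\mu$.
\item An output $\mu$ with $r/\mu$ undefined. Some target of $\mu$ expects no
message, or expects a different one, so the experiment is spoiled.
\item A broadcast on $\ch{close}$. It spoils the experiment if $r\ne\tau$. If
$r=\tau$ it starts some $Z_{F_j}$ with quiet monitors, and by induction the
infimum of the remaining cost is $F_j(\cL')$.
\end{itemize}

Take any maximal scheduler of $\cL\tp\cT_f$. Erase $\alpha_\lambda$, and stop
when the network is successful or when a spoiling or closing reduction is
chosen. This gives a response to $\lambda$. In the experiment its abandoned
runs cost $1$, and a run completed at $\cL'$ costs at least $\min_jF_j(\cL')$.
Its infinite runs cost $0$ in the must mode and $1$ in the may mode. So the
cost of the scheduler is at least $f(\cL)$.

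Conversely, given a response, perform $\alpha_\lambda$ and follow it. When a
run is completed at $\cL'$, close with an index minimising $F_j(\cL')$, and
continue within $\varepsilon$ of the infimum. A successful network causes no
exception: it has cost $1$, and by induction every $F_j$ is $1$ on it. The cost
is at most $\ell+(\min_jF_j)(\Theta')+\varepsilon$.
\end{proof}

\subsection{Completeness}\label{sec:compl}

In either mode put
\[
 D(\cM,\Theta)=\sup_f\,\bigl(f(\Theta)-f(\cM)\bigr),
\]
where $f$ ranges over probes, or equivalently over mixtures. This number is
finite.

Fix a weighting $\Theta$ and a transition $\cM\ar\lambda\Delta$. Let $\Delta$
have support $\{\cM_1,\dots,\cM_k\}$, and put $p_j=\Delta(\cM_j)$. A
\emph{labelled response} $x$ is a response of $\Theta$ to $\lambda$ which also
chooses an index $j\le k$ when it completes a run. Its result splits
accordingly as $\Theta^x_1+\dots+\Theta^x_k$. For a tuple $\vec F$ of mixtures
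let
\[
 \Phi(x,\vec F)=\ell(x)+\sum_j\bigl(F_j(\Theta^x_j)-p_jF_j(\cM_j)\bigr).
\]
The infimum over $x$ of $\ell(x)+\sum_jF_j(\Theta^x_j)$ is
$[\lambda](\vec F)(\Theta)$. The transition of $\cM$ is itself a response, so
$[\lambda](\vec F)(\cM)\le\sum_jp_jF_j(\cM_j)$. Hence
\begin{equation}\label{eq:inf}
 \inf_x\Phi(x,\vec F)\le[\lambda](\vec F)(\Theta)-[\lambda](\vec F)(\cM).
\end{equation}
If the $F_j$ range independently over sets $\cF_j$, then
\begin{equation}\label{eq:sup}
 \sup_{\vec F}\Phi(x,\vec F)=\ell(x)+
 \sum_jp_j\sup_{F\in\cF_j}\bigl(F(\Theta^x_j/p_j)-F(\cM_j)\bigr).
\end{equation}

Call $\Theta$ \emph{tame of type (a)} if its support is a finite set of
networks satisfying Definition~\ref{def:tame}(a). Call it \emph{tame of type
(b)} if its support consists of networks satisfying
Definition~\ref{def:tame}(b). For type (a) only finitely many pairs are
reachable from $(\Theta,\lambda)$, because branching is finite and a run has at
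most $|O|+1$ moves not labelled $\tau$. So for either type the weightings
$\Theta^x_j$ are again tame.

\begin{lem}\label{lem:step}
Suppose that the mode is must, or that $\Theta$ is tame. Then some labelled
response $x$ satisfies
\[
 \ell(x)+\sum_jp_j\,D(\cM_j,\Theta^x_j/p_j)\le D(\cM,\Theta).
\]
\end{lem}
\begin{proof}
By \eqref{eq:inf} and \eqref{eq:sup} it suffices to show that
$\min_x\sup_{\vec F}\Phi=\sup_{\vec F}\inf_x\Phi$, where $\vec F$ ranges over
the convex set of all tuples of mixtures. We apply Theorem~\ref{thm:minimax}.
A \emph{decision} is a move or a way of stopping, and $\theta$ denotes the
initial weighting $(\Theta,\lambda)$.

\emph{The must mode.} Represent a labelled response by the numbers $x(h,a)$,
the measure of the runs which begin with the history $h$ and then take the
decision $a$. These lie in $[0,|\Theta|]$ and satisfy
\[
 \sum_ax(s,a)=\theta(s),\qquad \sum_{a'}x(has,a')=x(h,a)\,a(s),
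\]
the first for initial histories $s$ and the second for moves $a$. Conversely,
normalising a non-negative solution gives a labelled response which it
represents. All these sums are finite, so the solutions form a compact convex
set in the product topology. The loss $g$ and the numbers $\Theta^x_j(\cL)$ are
sums of coordinates. Thus $\Phi(\cdot,\vec F)$ is a constant plus a series in
the coordinates with non-negative coefficients. It is therefore affine and
lower semicontinuous, as required.

\emph{The may mode, type (b).} An infinite run of a response consists of
$\tau$-moves after some finite history. There are countably many histories, and
after each of them this has probability $0$. So $\ell=g$, and the preceding
argument applies.

\emph{The may mode, type (a).} On the finitely many reachable pairs consider
the non-negative solutions $y$ of
\begin{equation}\label{eq:flow}
 \sum_ay(s,a)=\theta(s)+\sum_{s'}\ \sum_{\text{moves }a\text{ of }s'}y(s',a)\,a(s).
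\end{equation}
Let $X$ be the projection of this polyhedron onto the stopping decisions. It is
closed and convex. Summing \eqref{eq:flow} over $s$ shows that its points have
total mass $|\Theta|$, so it is compact.

Every point of $X$ gives the stopping masses of a labelled response. Indeed,
given $y$, take the decision $a$ at $s$ with probability proportional to
$y(s,a)$. By induction on $n$, the expected number of visits to $s$ in the
first $n$ steps is at most $\sum_ay(s,a)$. So almost every run stops, and the
stopping masses are bounded by those of $y$. They have the same total, so they
are equal.

The function
$\Phi(x,\vec F)=|\Theta|-\sum_j(1-F_j)(\Theta^x_j)-\sum_jp_jF_j(\cM_j)$
depends only on the stopping masses, and is affine and continuous on $X$. Its
infimum over $X$ equals its infimum over all labelled responses. To see this,
force an arbitrary response to stop after $n$ steps. The expected numbers of
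its decisions then solve \eqref{eq:flow}. By monotone convergence, the upper
limit of the resulting values of $\Phi$ is at most the original value. Now
apply Theorem~\ref{thm:minimax} to $X$.
\end{proof}

\begin{prop}\label{prop:complete}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\lo(\cN\tp\cT)\le\lo(\cM\tp\cT)+b$ for all $\cT$, then
$\cM\lhd^b_{\mathrm{ds}}\cN$.
\item If $\cM,\cN$ are proper, $\cN$ is tame, and
$\fail(\cN\tp\cT)\le\fail(\cM\tp\cT)$ for all $\cT$, then $\cM\lhd\cN$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) In the must mode, Proposition~\ref{prop:def} gives
$D(\cM,\overline\cN)\le b$. The set of triples $(\cL,\Theta,b')$ with
$D(\cL,\Theta)\le b'$ is a deadlock simulation. The four basic probes give
(D1)--(D3), since $\live$ vanishes on deadlocked networks, and
Lemma~\ref{lem:step} gives (D4).

(ii) In the may mode, relate a proper network $\cL$ to a tame distribution
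$\Theta$ of proper networks when $D(\cL,\Theta)\le0$. By
Proposition~\ref{prop:def} this relates $\cM$ to $\overline\cN$. Condition (S1)
is vacuous. For (S2), take $x$ from Lemma~\ref{lem:step}, applied to a
transition of $\cL$ with successors $\cL_j$. The probe $0$ shows that $D\ge0$.
So $\ell(x)=0$ and $D(\cL_j,\Theta^x_j/p_j)=0$ for all $j$. The probe $1$ now
gives $|\Theta^x_j|\le p_j$. As $\ell(x)=0$, no mass is abandoned and
$\sum_j|\Theta^x_j|=1$. Hence each $\Theta^x_j/p_j$ is a tame distribution, and
it is related to $\cL_j$.
\end{proof}

\section{Limits of Completeness}\label{sec:limits}

We show that both hypotheses in the completeness part of Theorem~\ref{thm:may}
are needed, and not merely for our choice of simulation. We then describe what
remains true without tameness.

\subsection{Networks which Succeed by Themselves}

If networks under test may contain $\omega$, the conclusion of
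\cite[Theorem~8.3]{CH13} does hold, for a reason unrelated to multicast.

\begin{prop}\label{prop:improper}
No $\tau$-simulation characterises $\may$ on all recursion-free networks.
\end{prop}
\begin{proof}
On the graph $m\to o$ let $\cM=m[\tau.(\omega\oplus_{1/3}\nil)]$ and
$\cN=m[c!.(\omega\oplus_{1/2}\nil)]$. We claim that $\cM\may\cN$. Take a
scheduler of $\cM\tp\cT$ with outcome $p$. Fix the coin of $m$ to give $\nil$,
and erase its $\tau$-step. What remains schedules only private reductions. If
it succeeds with probability $q$, then $p\le\frac13+\frac23q$. The experiment
$\cN\tp\cT$ can follow it, which suffices if $q=1$. If $q<1$, follow it for $k$
steps and then let $m$ broadcast. The outcome is at least $(1+q_k)/2$, where
$q_k\to q$. For large $k$ this exceeds $\frac13+\frac23q$.

The only hyper-derivative of $\cN$ is $\overline\cN$. So a $\tau$-simulation
relating $\cM$ to $\overline\cN$ also relates $m[\omega]$ to $\overline\cN$.
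But any proper test shows that $m[\omega]\not\may\cN$.
\end{proof}

\subsection{Networks which are not Tame}

Let $U$ be the set of finite sequences of natural numbers, which we identify
with $\mathbb N$ by a computable bijection. A \emph{tree} is a non-empty
prefix-closed set $S\subseteq U$. It is \emph{well-founded} if it has no
infinite branch. The set of well-founded trees is $\Pi^1_1$-complete, and in
particular it is not analytic \cite[Section~27.A]{Kec95}.

\begin{thm}\label{thm:hard}
There is a finitary proper network $\cM$ and, for each tree $S$, a proper
network $\cN_S$ whose definitions are uniformly computable from $S$, such that
$\cM\may\cN_S$ if and only if $S$ is well-founded. Each of these networks has a
single occupied node.
\end{thm}
\begin{proof}
The graph is $m\to o$. For $y:\mathbb N\to[0,1]$ define
\[
 P^y_n\Leftarrow\ch{next}!.P^y_{n+1}+\ch{ask}!.(\ch{yes}!\oplus_{y(n)}\nil),
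 \qquad G^y=\ch{go}!.P^y_0 .
\]
Let $\cM=m[G^{1/2}]$, where $y$ is constantly $1/2$. Here the index $n$ can be
dropped, so $\cM$ is finitary. For $u\in U$ define two functions, equal to
$1/2$ except as follows:
\[
 y_u^-(u)=\tfrac14;\qquad y_u^+(u)=\tfrac58,\qquad
 y_u^+(uj)=\tfrac14\ \text{ for each }j\in\mathbb N\text{ with }uj\in S .
\]
Let $y_1,y_2,\dots$ list all these functions, each infinitely often. Put
\[
 \cN_S=m[G^0+\tau.K_1],\qquad
 K_k\Leftarrow\tau.K_{k+1}+\tau.(G^{y_k}\oplus_{1-2^{-k}}\nil).
\]

\emph{Suppose that $S$ is well-founded.} Take any test $\cT$ and a scheduler of
$\cM\tp\cT$ with outcome $p$. The network $m[G^y]$ differs from $\cM$ only in
the bias of its coin, which is tossed at most once. So the same scheduler
applies to $m[G^y]\tp\cT$, and its outcome has the form
\[
 p(y)=p+\sum_nh(n)\bigl(y(n)-\tfrac12\bigr),\qquad\sum_n|h(n)|\le1 .
\]
Here $h(n)$ is the probability that the coin is tossed at index $n$, multiplied
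by the difference between the conditional success probabilities for its two
results. If $h=0$, then $\cN_S$ obtains $p$ through the summand $G^0$.

If $h(u)<0$ for some $u$, then $p(y_u^-)>p$. In the remaining case $h\ge0$ and
$h\ne0$. Then there is $u$ with $h(u)>0$ such that $h(uj)=0$ whenever $uj\in S$,
since otherwise we could build an infinite branch of $S$. For this $u$ we have
$p(y_u^+)>p$. In both cases $(1-2^{-k})\,p(y_k)>p$ for some $k$. By first
moving to $K_k$ and taking its second summand, $\cN_S$ obtains an outcome
greater than $p$. Thus $\cM\may\cN_S$.

\emph{Suppose that $S$ has an infinite branch.} Let
$\cT=o[\ch{go}?.W_{\langle\rangle}]$, where
\[
 W_u\Leftarrow\tau.(C_u\oplus_{1/2}W_{u,0}),\qquad
 W_{u,j}\Leftarrow\tau.W_{u,j+1}+\tau.W_{uj},
\]
the last summand being present only if $uj\in S$. The state $C_u$ receives $u$
times on $\ch{next}$, then on $\ch{ask}$, then on $\ch{yes}$, and becomes
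$\omega$. Every unsuccessful state of the test also has a summand $d?.\nil$ for
each of the four channels $d$ on which it does not already listen.

In $\cM\tp\cT$ let the test follow the infinite branch. It reaches some $C_u$
almost surely, so $1/2$ is an outcome.

In $\cN_S\tp\cT$ the summand $G^0$ gives outcome $0$. Otherwise the network
must reach some $G^{y_k}$ before the test can move. After $\ch{go}$, success
requires the network to be silent until the test reaches some $C_u$, and it
then has probability at most $y_k(u)$. The scheduler thus chooses, possibly at
random, a finite or infinite path $u_0,u_1,\dots$ from the root of $S$. Along
this path the probability of success is at most
\[
 \sum_t2^{-t-1}y_k(u_t).
\]
This sum is at most $\sum_{t\ge0}2^{-t-1}\cdot\frac12=\frac12$. Indeed, the
only possible excess is $2^{-t-1}/8$, which occurs when $y_k=y^+_{u_t}$. If the
path continues, the next term has a deficit of $2^{-t-2}/4$, which is the same
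amount. If it ends, the missing terms give a larger deficit.

Let $q_k$ be the probability that the second summand of $K_k$ is chosen. Then
$\sum_kq_k\le1$, and the outcome is at most
$\frac12\sum_kq_k(1-2^{-k})<\frac12$. Thus $\cM\not\may\cN_S$.
\end{proof}

This excludes a wide class of characterisations. A \emph{countable coinductive
principle} for the pairs $(\cM,\cN_S)$ consists of a Polish space $J$ of
judgements, an initial judgement $j_S$ which is a Borel function of $S$, and an
analytic set of rules $(S,j,(j_n)_{n\in\mathbb N})$. It \emph{accepts} $S$ if
$j_S$ lies in a set $R\subseteq J$ such that each $j\in R$ has a rule
$(S,j,(j_n)_n)$ with all $j_n\in R$.

Definition~\ref{def:sim} has this form. Its judgements are pairs of a network
and a distribution, and a rule asserts that responses exist for each of
countably many transitions. The form is preserved if one adds slacks, step
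indices or Borel side conditions, or replaces responses by any other analytic
notion of weak action.

\begin{cor}\label{cor:nosim}
No countable coinductive principle accepts exactly the trees $S$ with
$\cM\may\cN_S$.
\end{cor}
\begin{proof}
A tree $S$ is accepted if and only if there is a family $(j_u)_{u\in U}$ such
that $j_{\langle\rangle}=j_S$ and every $(S,j_u,(j_{un})_n)$ is a rule. Analytic
sets are closed under Borel preimages, countable intersections and projections.
So the accepted trees form an analytic set, and Theorem~\ref{thm:hard} applies.
\end{proof}

\subsection{Comparing Suprema}

The proof of Theorem~\ref{thm:hard} relies on a supremum which is not attained.
If only suprema are compared, tameness can be dispensed with.

\begin{defi}[Approximate simulations]
Let $A$ be a finite set of labels. For proper networks, let $\cR^A_0$ consist of
the triples $(\cM,\Theta,b)$ with $b\ge0$ and $|\Theta|\le1+b$. Let
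$\cR^A_{n+1}$ consist of the triples of $\cR^A_n$ with the following property.
For each $\cM\ar\lambda\Delta$ with $\lambda\in A$ there are triples
$(\cM',\Theta_{\cM'},b_{\cM'})\in\cR^A_n$ and a response of $\Theta$ to
$\lambda$, with result $\Theta'=\sum\Delta(\cM')\Theta_{\cM'}$, such that
$|\Theta|-|\Theta'|+\sum\Delta(\cM')b_{\cM'}\le b$.
\end{defi}

\begin{thm}\label{thm:sup}
For all proper networks $\cM,\cN$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\sup\Res(\cM\tp\cT)\le\sup\Res(\cN\tp\cT)$ for every test $\cT$;
\item $(\cM,\overline\cN,b)\in\cR^A_n$ for all finite $A$, all $n$ and all
$b>0$.
\end{enumerate}
\end{thm}
\begin{proof}
To deduce (i) from (ii), we show by induction on $n$ that
$(\cL,\Theta,b)\in\cR^A_n$ implies
\[
 \fail(\Theta\tp\cT)\le\fail_n(\cL\tp\cT)+b,
\]
provided that $A$ contains the finitely many labels which the network can use
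in the first $n$ steps of $\cL\tp\cT$. If $\cT$ is successful, use $b\ge0$.
Otherwise, if $n=0$ or $\cL\tp\cT$ is stuck, use $|\Theta|\le1+b$. In the
remaining case take a first reduction which is optimal for $\fail_n$. If it is
private, copy it and use $\cR^A_n\subseteq\cR^A_{n-1}$. If it is silent or
joint and leads to $\Delta\tp\Xi$, play the matching response, by
Lemma~\ref{lem:replay} when $\lambda\neq\tau$. This gives
$\fail(\Theta\tp\cT)\le|\Theta|-|\Theta'|+\fail(\Theta'\tp\Xi)$, and the
induction hypothesis applies. Letting $n\to\infty$ and $b\to0$ gives (i).

For the converse we work in the may mode and fix $A$. Let $\cF_0(\cL)$ be the
convex hull of the probes $0$ and $1$. Let $\cF_{n+1}(\cL)$ be the convex hull
of $\cF_n(\cL)$ and of the probes $[\lambda](F_1,\dots,F_k)$, where
$\lambda\in A$, $\cL\ar\lambda\Delta$, the support of $\Delta$ is
$\{\cL_1,\dots,\cL_k\}$, and $F_j\in\cF_n(\cL_j)$. There are finitely many such
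transitions, and $[\lambda]$ is non-expansive in the supremum norm. So by
induction each $\cF_n(\cL)$ is totally bounded in that norm.

We claim that $(\cL,\Theta,b)\in\cR^A_n$ whenever
\[
 b>b_0:=\sup_{F\in\cF_n(\cL)}\bigl(F(\Theta)-F(\cL)\bigr).
\]
This is clear for $n=0$. For $n>0$, the triple is in $\cR^A_{n-1}$ by
induction. Take a transition with label in $A$, and the function $\Phi$ of
Section~\ref{sec:compl}. By \eqref{eq:inf}, $\inf_x\Phi(x,\vec F)\le b_0$ for
all $\vec F\in\prod_j\cF_{n-1}(\cL_j)$. As $\Phi$ is Lipschitz in $\vec F$,
uniformly in $x$, this persists on the closure of the product, which is compact
and convex. The labelled responses, represented by the numbers $x(h,a)$, form a
convex set on which $\Phi$ is affine. Theorem~\ref{thm:minimax}, applied to
$-\Phi$ with the two arguments exchanged, gives $x$ with
$\sup_{\vec F}\Phi(x,\vec F)<b$. Choose slacks $b_j$ slightly larger than the
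suprema in \eqref{eq:sup}, so that $\ell(x)+\sum_jp_jb_j\le b$. By induction
$(\cL_j,\Theta^x_j/p_j,b_j)\in\cR^A_{n-1}$, which proves the claim.

Finally, (i) and Proposition~\ref{prop:def} give $D(\cM,\overline\cN)\le0$, so
the claim yields (ii).
\end{proof}

\section{Conclusions}\label{sec:concl}

Once multicasts may be chosen adaptively, local broadcast is no obstacle to a
complete simulation theory. Must-testing is characterised for all networks, and
may-testing for proper networks when the simulating one is tame. Beyond these
the obstacles are unattained suprema and networks which succeed by themselves.
For the latter we have only a sound method for may-testing. We have not
considered unguarded recursion, or networks with infinitely many channels. We
end with the work on which our results build.

The calculus, the extensional actions, the use of deadlock for must-testing and
the idea of matching a broadcast by a multicast all come from \cite{CH13}. The
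observation that non-blocking outputs change the nature of must-testing goes
back to Ene and Muntean \cite{EM02}. In \cite{CH14} Cerone and Hennessy
characterise the testing preorders by traces, for a large class of broadcasting
systems without probabilistic choice.

For handshake communication, Jonsson and Yi \cite{JY02} characterise
probabilistic testing by simulations. Deng, van Glabbeek, Hennessy and Morgan
do so in the presence of internal actions, for finite processes in
\cite{DGHM08} and for finitary ones in \cite{DGHM09}. Our completeness proof
follows their plan of passing through modal formulae and characteristic tests.
Their tests can refuse an action, which ours cannot; the monitors of
Proposition~\ref{prop:def} take the place of this ability.

The minimax step plays the role that separating hyperplanes play in
\cite{DGMZ07}. The two descriptions of schedulers in Lemma~\ref{lem:step} are
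standard: they are the sequence form of a strategy \cite{vS96} and the flow
equations of a Markov decision process \cite{EKVY08}. Real-valued modal
formulae are familiar from behavioural metrics \cite{DGJP04}.

Numerical indices similar to our slack occur in amortised bisimulations
\cite{KA05}. For wireless calculi, Lanotte, Merro and Tini \cite{LMT18} develop
simulations up to a tolerance and apply them to gossip protocols.

\begin{thebibliography}{99}

\bibitem{CH13} A.~Cerone and M.~Hennessy. Modelling probabilistic wireless
networks. \emph{Logical Methods in Computer Science} 9(3:26), 2013.
arXiv:1309.4693.

\bibitem{CH14} A.~Cerone and M.~Hennessy. Characterising testing preorders for
broadcasting distributed systems. In \emph{Trustworthy Global Computing}, 2014.

\bibitem{DGHM08} Y.~Deng, R.~van Glabbeek, M.~Hennessy and C.~Morgan.
Characterising testing preorders for finite probabilistic processes.
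\emph{Logical Methods in Computer Science} 4(4:4), 2008.

\bibitem{DGHM09} Y.~Deng, R.~van Glabbeek, M.~Hennessy and C.~Morgan. Testing
finitary probabilistic processes. In \emph{CONCUR}, 2009.

\bibitem{DGMZ07} Y.~Deng, R.~van Glabbeek, C.~Morgan and C.~Zhang. Scalar
outcomes suffice for finitary probabilistic testing. In \emph{ESOP}, 2007.

\bibitem{DGJP04} J.~Desharnais, V.~Gupta, R.~Jagadeesan and P.~Panangaden.
Metrics for labelled Markov processes. \emph{Theoretical Computer Science} 318,
2004.

\bibitem{EM02} C.~Ene and T.~Muntean. Testing theories for broadcasting
processes. \emph{Scientific Annals of Cuza University} 11, 2002.

\bibitem{EKVY08} K.~Etessami, M.~Kwiatkowska, M.~Y.~Vardi and M.~Yannakakis.
Multi-objective model checking of Markov decision processes. \emph{Logical
Methods in Computer Science} 4(4:8), 2008.

\bibitem{Fan53} K.~Fan. Minimax theorems. \emph{Proceedings of the National
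Academy of Sciences} 39:42--47, 1953.

\bibitem{JY02} B.~Jonsson and W.~Yi. Testing preorders for probabilistic
processes can be characterized by simulations. \emph{Theoretical Computer
Science} 282, 2002.

\bibitem{Kec95} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{KA05} A.~Kiehn and S.~Arun-Kumar. Amortised bisimulations. In
\emph{FORTE}, 2005.

\bibitem{LMT18} R.~Lanotte, M.~Merro and S.~Tini. Equational reasonings in
wireless network gossip protocols. \emph{Logical Methods in Computer Science}
14(3:24), 2018.

\bibitem{vS96} B.~von Stengel. Efficient computation of behavior strategies.
\emph{Games and Economic Behavior} 14, 1996.

\end{thebibliography}

\end{document}
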